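\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\title[Size and number of clusters of Brownian loops]{On the size and number of clusters of Brownian loops in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Werner's results on critical cable-graph loop-soups in $[-N,N]^d$ for $d>6$: with high probability, all clusters have $O(N^4\log N)$ points, and more than $N^{d-6}/\log^2 N$ of them are macroscopic. A Gaussian identity and Harris' inequality replace the diagrammatic expansion. The argument also removes the logarithms from the second statement.
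\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Above six dimensions, large critical percolation clusters are expected to be thin and numerous. A box of size $N$ should contain about $N^{d-6}$ macroscopic ones, each with about $N^4$ points. For finite-range percolation, Aizenman \cite{Aiz} derived such a picture from the decay of the two-point function, by means of the tree-graph inequalities of Aizenman and Newman \cite{AN}.

Percolation of Brownian loops on a cable graph is a model whose two-point function is explicit, because its clusters are the sign clusters of a Gaussian Free Field (GFF), see Lupu \cite{Lupu}. Werner \cite[Propositions 3 and 4]{W} used this to show that for the loop-soup in $[-N,N]^d$ with $d>6$, the following two statements hold with probability tending to $1$ as $N\to\infty$:

\smallskip
- Every cluster contains at most $c_0N^4\log N$ lattice points.

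- More than $N^{d-6}/\log^2N$ clusters have diameter greater than $N/2$.
\smallskip

His proof adapts the tree-graph method. One extracts minimal chains of loops, applies the BK inequality, sums over the loops that sit at the nodes of a tree, and enumerates the trees in order to bound all moments of the volume. A truncation lemma then provides the variance estimate for the second statement. Cai and Ding \cite{CD1} use the same kind of expansion in their work on the one-arm exponent, which contains a version of the volume bound (their Lemma 5.3). Drewitz, Pr\'evost and Rodriguez \cite{DPR2} build on \cite{CD1} to get lower bounds on cluster volumes. The switching identity \cite{W2} gives a different access to multi-point functions.

The purpose of this note is to prove both statements without estimating any connection probability. We measure a cluster by its \emph{mass} $S$, the sum of the absolute values of the GFF over its lattice points. Here is the heuristic. Revealing a cluster $C$ changes the conditional mean of the sum of the field over the box by $\pm S$, and it lowers its conditional variance by at most a constant times $N^4|C|$. This suggests that $S\lesssim N^2|C|^{1/2}$. On the other hand, positive association suggests that $|C|\lesssim S$, so that $S\lesssim N^4$. A few lines turn this into a bound on an exponential moment of $S$, which controls all moments at once. The variance estimate then comes from the relation $E[Z^4]=3E[Z^2]^2$ for centred Gaussian variables. We use no disjoint occurrence, no trees and no estimate on the loop measure.

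Several ingredients have a history. Following a linear functional of the GFF while a cluster is revealed is the idea of the exploration martingales of Lupu and Werner \cite{LW} and Ding and Wirth \cite{DW}, which Goswami and Pal \cite{GP} use on finite graphs. Our Lemma \ref{identity} is a static form of this idea, close to the Cameron--Martin computations in \cite{DPR1}. Its bound on the loss of variance is a variant of the comparison between capacity and volume used in \cite{CD1,DPR2,RSZ}. Weighting by the absolute value of the field at the root, and removing this weight by positive association, appears in \cite{CD2,Gao}. Moments of the GFF are read off from independent cluster signs in \cite{Lupu,ALS}. Finally, the two-box second moment scheme of Section \ref{Snumber} is that of \cite{Aiz,W}. What we add is Proposition \ref{key}, and its use in place of the tree-graph bounds.

Section \ref{Sback} lists the general facts that we rely on. Section \ref{Smass} bounds the mass of a cluster, and Section \ref{Shigh} deduces the two statements (Propositions \ref{volume} and \ref{number}).

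\section{Background: Loop-soups and the GFF on cable graphs}\label{Sback}

Let $\Lambda=[-N,N]^d\cap\Z^d$, and let $\partial\Lambda$ be the set of lattice points at distance $1$ from $\Lambda$. The cable graph $\Lambda_c$ consists of $\Lambda$ and of all edges, viewed as open segments, with at least one endpoint in $\Lambda$. Let $G(u,v)$ be the mean number of visits to $v$ by a simple random walk started at $u$ and killed when it leaves $\Lambda$. This function is symmetric, and $G(u,u)\ge1$. The mean exit time from $\Lambda$ satisfies
\begin{equation}\label{exit}
h(u):=\sum_{v\in\Lambda}G(u,v)\le T:=d(N+1)^2,
\end{equation}
by optional stopping, since the squared first coordinate of the walk at time $n$, minus $n/d$, is a martingale.

The GFF $\phi$ on $\Lambda_c$ is the continuous centred Gaussian process whose covariance is the Green's function of Brownian motion on $\Lambda_c$ killed on $\partial\Lambda$. We normalize it so that this covariance equals $G$ on $\Lambda\times\Lambda$. Let $\LL$ be the Poissonian soup of Brownian loops in $\Lambda_c$ at the critical intensity ($c=1$ in \cite{W}, $\alpha=1/2$ in \cite{Lupu}). Two loops are in the same cluster when a finite chain of intersecting loops joins them. Almost surely, each $x\in\Lambda$ belongs to a cluster $C(x)$. We write $C_1,\ldots,C_{n_0}$ for the clusters that meet $\Lambda$, and $|C|$ for the number of points of $C\cap\Lambda$.

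We will use three standard facts.

\smallskip
(i) [Lupu's coupling \cite{LJ,Lupu}] One can couple $\LL$ and $\phi$ so that $\phi^2$ is a constant multiple of the occupation time density of $\LL$, and the clusters are the connected components of $\{\phi\ne0\}$. Given $\LL$, the signs of $\phi$ on the different clusters are independent fair coins. We always work with this coupling.

\smallskip
(ii) [Strong Markov property, see {\cite[Section 3]{Lupu}}] Fix $x\in\Lambda$ and let $K$ be the closure of $C(x)$, so that $\phi$ vanishes on the boundary of $K$. Given $K$ and $\phi|_K$, the field outside $K$ is centred Gaussian. Its covariance is the Green's function $G_K$ of the Brownian motion killed on $K\cup\partial\Lambda$. We set $G_K(u,v)=0$ when $u$ or $v$ is in $K$.

\smallskip
(iii) [Harris' inequality, see {\cite[Theorem 20.4]{LP}}] A function of $\LL$ is called increasing if adding loops cannot decrease it. Since $\LL$ is a Poisson process, $E[FF']\ge E[F]E[F']$ for any two square-integrable increasing functions $F$ and $F'$.

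\smallskip
All variables to which we apply (iii) are bounded by a constant times $\exp(c\sum_{y\in\Lambda}|\phi(y)|)$ for some $c$, so they are square-integrable.

\section{The mass of a cluster}\label{Smass}

Define the mass of a cluster $C$ by
$$S(C):=\sum_{y\in C\cap\Lambda}|\phi(y)|.$$
In this section we fix $x\in\Lambda$, and abbreviate $C=C(x)$ and $S=S(C(x))$. With $K$ as in (ii), we also put
$$Q:=\sum_{u,v\in\Lambda}\big(G(u,v)-G_K(u,v)\big)\ge 0.$$
By (i), $|\phi(x)|$, $|C|$, $S$ and $Q$ are functions of $\LL$.

\subsection{A Gaussian identity}

\begin{lemma}\label{identity}
One has $Q\le(2d+1)T^2|C|$, and for all $t>0$,
\begin{equation}\label{id}
E\big[\,|\phi(x)|\sinh(tS)\,e^{-t^2Q/2}\,\big]=t\,h(x).
\end{equation}
\end{lemma}

\begin{proof}
The Gaussian variable $Z=\sum_{y\in\Lambda}\phi(y)$ has variance $\sigma^2=\sum_{u,v}G(u,v)$, and its covariance with $\phi(x)$ is $h(x)$. Therefore
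$$E\big[\phi(x)\,e^{tZ-t^2\sigma^2/2}\big]=t\,h(x).$$
Let $\eps$ be the sign of $\phi(x)$. By (ii), given $K$ and $\phi|_K$, the variable $Z$ is Gaussian with mean $\eps S$ and variance $\sigma^2-Q$. The left-hand side is thus equal to $E[\eps|\phi(x)|e^{t\eps S-t^2Q/2}]$. Averaging over $\eps$, which is a fair coin independent of $\LL$, gives \eqref{id}.

To bound $Q$, let $A$ be the set of points of $\Lambda$ that are equal or adjacent to a point of $C\cap\Lambda$, so that $|A|\le(2d+1)|C|$. A path started at a point of $\Lambda$ cannot reach $K$ before it reaches $A$. Hence $\sum_v(G(u,v)-G_K(u,v))$ is at most the mean time that the killed walk started at $u$ spends in $\Lambda$ from its first visit to $A$ onwards. This walk visits $A$ with probability at most $\sum_{a\in A}G(u,a)$, and its mean remaining lifetime is then at most $T$. Summing over $u$ and using the symmetry of $G$, we get $Q\le T\sum_{a\in A}h(a)\le T^2|A|$.
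\end{proof}

\subsection{An exponential moment}

For each $y\in\Lambda$, both $|\phi(y)|$ and $1_{y\in C}$ are increasing functions of $\LL$, and so are $S$ and $|C|$. Moreover, $E|\phi(y)|=\sqrt{2G(y,y)/\pi}\ge1/2$. If $W\ge0$ is increasing, we can apply (iii) to $W1_{y\in C}$ and $|\phi(y)|$, and sum over $y$. This gives
\begin{equation}\label{harris}
E[WS]\ge\tfrac12E\big[W|C|\big].
\end{equation}
Let us now set
$$\lambda:=\frac{1}{4(2d+1)T^2},$$
which is of order $N^{-4}$.

\begin{proposition}\label{key}
For all $N\ge1$ and $x\in\Lambda$,
$$E\big[\,|\phi(x)|\sinh(\lambda S)\,\big]\le2\lambda T.$$
\end{proposition}

\begin{proof}
Let $W=|\phi(x)|\sinh(\lambda S)$, which is non-negative and increasing, and take $t=2\lambda$ in Lemma \ref{identity}. Then $t^2Q/2\le\lambda|C|/2$. Since $\sinh(2s)\ge e^s\sinh(s)$ for $s\ge0$, and $e^s\ge1+s$ for all real $s$,
$$2\lambda T\ge E\big[We^{\lambda(S-|C|/2)}\big]\ge E[W]+\lambda E\big[W(S-|C|/2)\big].$$
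The last term is non-negative by \eqref{harris}.
\end{proof}

\section{High dimensions ($d>6$)}\label{Shigh}

From now on $d>6$, and $c_0,c_1,\ldots$ are positive constants that depend only on $d$.

\subsection{The largest cluster}

\begin{proposition}\label{volume}
There exists $c_0$ such that, with probability $1-O(1/N)$, every cluster satisfies $|C_n|\le c_0N^4\log N$.
\end{proposition}

\begin{proof}
Fix $x\in\Lambda$ and keep the notation of Section \ref{Smass}. Applying \eqref{harris} with $W=|\phi(x)|S^{k-j}|C|^{j-1}$ for $j=1,\ldots,k$, and then (iii), we get
\begin{equation}\label{compare}
E\big[|\phi(x)|S^k\big]\ge2^{-k}E\big[|\phi(x)|\,|C|^k\big]\ge2^{-k-1}E\big[|C|^k\big].
\end{equation}
The power series of $\sinh$ has non-negative coefficients, so Proposition \ref{key} implies that $E[\sinh(\lambda|C|/2)]\le4\lambda T\le1$. By Markov's inequality and a union bound over $x$,
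$$P\Big[\max_n|C_n|>\frac{2(d+1)}{\lambda}\log N\Big]\le\frac{(2N+1)^d}{\sinh((d+1)\log N)}=O(1/N).$$
Since $1/\lambda=O(N^4)$, this proves the claim.
\end{proof}

\subsection{The number of large clusters}\label{Snumber}

Let $\NN$ be the number of clusters with diameter greater than $N/2$.

\begin{proposition}\label{number}
There exists $c_1$ such that for all large $N$ and all $m>0$,
$$P[\NN\le m]\le c_1(1+m)N^{6-d}.$$
In particular, $\NN>N^{d-6}/\log^2N$ with probability tending to $1$.
\end{proposition}

\begin{proof}
Let $R:=\sum_nS(C_n)^4=\sum_{x\in\Lambda}|\phi(x)|S(C(x))^3$. Since $s^3\le6\sinh(s)$ for $s\ge0$, Proposition \ref{key} gives
\begin{equation}\label{R}
E[R]\le12\,(2N+1)^d\,T\lambda^{-2}\le c_2N^{d+10}.
\end{equation}

Let $B_1$ and $B_2$ be the sets of lattice points in the two cubes of side-length $N/4$ centred at $(\pm N/2,0,\ldots,0)$. Any cluster that meets both has diameter at least $3N/4$. Let $\alpha_n$ and $\beta_n$ be the sums of $|\phi|$ over $C_n\cap B_1$ and $C_n\cap B_2$ respectively, and put $X:=\sum_n\alpha_n\beta_n$. At most $\NN$ terms of this sum are non-zero, so that by Cauchy--Schwarz,
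\begin{equation}\label{CS}
X^2\le\NN R.
\end{equation}

We now estimate the mean and the variance of $X$. Write $\eps_n$ for the sign of $\phi$ on $C_n$. The sums of $\phi$ over $B_1$ and $B_2$ are $Z_1=\sum_n\eps_n\alpha_n$ and $Z_2=\sum_n\eps_n\beta_n$. By (i), $E[Z_1Z_2\,|\,\LL]=X$, and hence, for large $N$,
\begin{equation}\label{mean}
E[X]=\sum_{u\in B_1}\sum_{v\in B_2}G(u,v)\ge c_3N^{d+2}.
\end{equation}
Indeed, by the invariance principle, a walk started anywhere in $B_1$ has a probability bounded from below of spending $N^2$ steps in $B_2$ before it leaves $\Lambda$.

Next, let $V_\pm=\sum_n(\alpha_n\pm\beta_n)^2$. Using (i) again,
$$E\big[(Z_1\pm Z_2)^2\,\big|\,\LL\big]=V_\pm,\qquad
E\big[(Z_1\pm Z_2)^4\,\big|\,\LL\big]=3V_\pm^2-2\sum_n(\alpha_n\pm\beta_n)^4.$$
But $Z_1\pm Z_2$ is a centred Gaussian variable, so its fourth moment is $3E[V_\pm]^2$. It follows that
$$\Var(V_\pm)=\tfrac23\,E\Big[\sum_n(\alpha_n\pm\beta_n)^4\Big]\le E[R].$$
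As $X=(V_+-V_-)/4$, we also have $\Var(X)\le E[R]$.

By \eqref{CS}, if $\NN\le m$, then either $X<E[X]/2$ or $R\ge E[X]^2/(4m)$. The inequalities of Chebyshev and Markov, followed by \eqref{R} and \eqref{mean}, give
$$P[\NN\le m]\le\frac{4(1+m)E[R]}{E[X]^2}\le\frac{4c_2}{c_3^2}\,(1+m)N^{6-d}.$$
For $m=N^{d-6}/\log^2N$, this tends to $0$ because $d>6$.
\end{proof}

\subsection{Some final comments}

The proofs of the two statements are now complete. We end with three by-products.

\smallskip
- The assumption $d>6$ was used only in the last line of the last proof. Lemma \ref{identity} and Proposition \ref{key} hold, with the same proofs, for any finite connected set $\Lambda\subset\Z^d$ in any dimension, if $T$ is an upper bound for the mean exit times.

\smallskip
- Since $s^k\le2\,k!\sinh(s)$ for $s\ge0$ and $k\ge1$, Proposition \ref{key} shows that
\begin{equation}\label{moments}
E\big[|\phi(x)|S(C(x))^k\big]\le4\,k!\,T\lambda^{1-k}.
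\end{equation}
Together with \eqref{compare}, this yields $E[|C(x)|^k]\le k!\,c_4^kN^{4k-2}$ for all $k\geq 1$. These are the moment bounds obtained in \cite{W} from the tree expansion.

\smallskip
- Proposition \ref{number} already allows one to replace $\log^2N$ by any function that tends to infinity. If one adds the truncation argument of \cite{Aiz,W}, one gets
$$P\big[\NN\ge c_5N^{d-6}\big]=1-O(N^{6-d}).$$
To see this, let $R_x$ be the contribution to $R$ of the clusters other than $C(x)$, so that
$$R^2=\sum_nS(C_n)^8+\sum_{x\in\Lambda}|\phi(x)|S(C(x))^3R_x.$$
Condition on the closure $K$ of $C(x)$ and on $\phi|_K$. By (ii), and by (i), which is also valid in the components of $\Lambda_c\setminus K$, the variable $R_x$ is distributed like $R$ evaluated on those loops of an independent soup that avoid $K$. Since $R$ is increasing, the conditional mean of $R_x$ is at most $E[R]$. Hence $\Var(R)\le E[\sum_nS(C_n)^8]$, which is $O(N^{d+26})$ by \eqref{moments} with $k=7$. By Chebyshev's inequality, $R\le2c_2N^{d+10}$ and $X\ge c_3N^{d+2}/2$ both hold outside an event of probability $O(N^{6-d})$. The claim follows from \eqref{CS}.

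\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman. On the number of incipient spanning clusters. \emph{Nuclear Phys. B} 485 (1997), 551--582.

\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem{ALS} J. Aru, T. Lupu and A. Sep\'ulveda. Excursion decomposition of the 2D continuum GFF. arXiv:2304.03150.

\bibitem{CD1} Z. Cai and J. Ding. One-arm exponent of critical level-set for metric graph Gaussian free field in high dimensions. arXiv:2307.04434.

\bibitem{CD2} Z. Cai and J. Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397.

\bibitem{DW} J. Ding and M. Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48 (2020), 1411--1435.

\bibitem{DPR1} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. \emph{Invent. Math.} 232 (2023), 229--299.

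\bibitem{DPR2} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.

\bibitem{Gao} Y. Gao. Critical one-arm probabilities for metric-graph loop soups in dimensions $d\ge3$. arXiv:2611.06298.

\bibitem{GP} S. Goswami and D. Pal. Critical level-set percolation on finite graphs and spectral gap. arXiv:2601.07802.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LJ} Y. Le Jan. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Math. 2026, Springer, 2011.

\bibitem{Lupu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{LW} T. Lupu and W. Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171 (2018), 775--818.

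\bibitem{RSZ} P.-F. Rodriguez, J. Shi and W. Zhang. On the one-arm probability for the metric graph Gaussian free field in high dimensions. arXiv:2611.05357.

\bibitem{W} W. Werner. On clusters of Brownian loops in $d$ dimensions. In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Birkh\"auser, 2021. arXiv:2002.11487.

\bibitem{W2} W. Werner. A switching identity for cable-graph loop soups and Gaussian free fields. arXiv:2502.06754.

\end{thebibliography}

\end{document}
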